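# A short proof of posterior contraction for nonlinear Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the posterior contraction theorem of Sulem, Rivoirard and Rousseau for nonlinear multivariate Hawkes processes. It uses one identity between likelihood ratios and one elementary lemma about the true process. It needs no renewal theory, cluster representation, Kullback–Leibler expansion or Bernstein inequality. It also removes stationarity and a logarithmic factor from the rate. The original statement needs two provisos, and we show that it is false without either one. The main proviso concerns saturating links such as the sigmoid. For these, the original assumptions give contraction in truncated $L_1$ distance but not in $L_1$. We determine exactly the models for which the untruncated statement holds, and prove it for all of them.

## 1. Introduction

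### 1.1 The model

Fix $K\ge1$, $A>0$, and nondecreasing $L$-Lipschitz links $\phi_k:\mathbb R\to(0,\infty)$. A parameter $f=(\nu,h)$ consists of $\nu\in(0,\infty)^K$ and bounded Borel kernels $h_{lk}$ vanishing outside $[0,A]$. Let $N=(N^1,\dots,N^K)$ be a locally finite point process on $[-A,\infty)$ with no simultaneous points and with history $(\mathcal G_t)$. Put
$$
\lambda^{f,k}_t=\phi_k\Big(\nu_k+\sum_l\int_{[t-A,t)}h_{lk}(t-s)\,dN^l_s\Big).
$$
Under $\mathbb P_0$, the intensity of $N$ on $(0,\infty)$ is $\lambda^0=\lambda^{f_0}$, where $f_0=(\nu^0,h^0)$.

Operations on $K$-vectors are coordinatewise. Time integrals written without limits run over $(0,T]$ and are summed over coordinates. The likelihood ratio and the posterior for a prior $\Pi$ are
$$
R_T(f)=\exp\Big\{\int\log\frac{\lambda^f}{\lambda^0}\,dN-\int(\lambda^f-\lambda^0)\,dt\Big\},
\qquad
\Pi(E\mid N)=\frac{\int_ER_T\,d\Pi}{\int R_T\,d\Pi}.
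$$
As usual, the parameter sets considered are measurable and $(f,u)\mapsto h_{lk}(u)$ is jointly measurable. Write
$$
\|f-f'\|_1=\sum_k|\nu_k-\nu'_k|+\sum_{l,k}\|h_{lk}-h'_{lk}\|_1,
$$
and let $\mathcal N(r,E)$ be the number of $\|\cdot\|_1$-balls of radius $r$ needed to cover $E$. For a rate $\epsilon_T$, set $n_T=T\epsilon_T^2$.

### 1.2 The known theorem

Donnet, Rivoirard and Rousseau [2] proved $L_1$ contraction for linear Hawkes processes. The nonlinear result is Theorem 3.2 of Sulem, Rivoirard and Rousseau [1]; we refer throughout to the arXiv text. To state its hypotheses, let
$$
I_k(f,\eta)=\Big(\nu_k-\max_l\|h^-_{lk}\|_\infty-\eta,\ \ \nu_k+\max_l\|h^+_{lk}\|_\infty+\eta\Big).
$$

**Model hypotheses.** Call $f$ *stable* if all links are bounded or the matrix $(L\|h^+_{lk}\|_1)_{l,k}$ has spectral norm below 1. The parameter space $\mathcal F$ consists of the stable $f$ such that each $\phi_k$ is injective on $I_k(f,\eta)$ for some $\eta>0$. The process is stationary, $f_0\in\mathcal F$, and for some $\eta,L'>0$,
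$$
|x-y|\le L'|\phi_k(x)-\phi_k(y)|\qquad\text{for all } k \text{ and } x,y\in I_k(f_0,\eta). \tag{I}
$$
One of the following two cases holds.

- **(i)** Each $\inf\phi_k$ is positive. Set $\kappa_T=10$.
- **(ii)** Each $\sqrt{\phi_k}$ and each $\log\phi_k$ is Lipschitz. Set $\kappa_T=10\log T$.

**Prior hypotheses.** The prior $\Pi$ is on $\mathcal F$, $\kappa_T\epsilon_T^2\to0$, and $\log^3T=O(n_T)$. There are positive constants $c_1,c_2,\zeta_0,x_0$ and sets $\mathcal H_T$ such that, for large $T$:

- **(A0)** $\Pi(B_T)\ge e^{-c_1n_T}$, where $B_T$ is the set of $f$ with $0\le\nu_k-\nu_k^0\le\epsilon_T$ and $0\le h_{lk}-h^0_{lk}\le\epsilon_T$ for all $l,k$.
- **(A1)** $\Pi(h\notin\mathcal H_T)+\Pi(\max_k\nu_k>e^{c_2n_T})=o(e^{-(c_1+\kappa_T)n_T})$.
- **(A2)** $\log\mathcal N(\zeta_0\epsilon_T,\mathcal H_T)\le x_0n_T$.

The conclusion stated in [1] is that, for $M$ large enough,
$$
\mathbb E_0\,\Pi\big(\|f-f_0\|_1>M\sqrt{\kappa_T}\,\epsilon_T\mid N\big)\to0. \tag{1}
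$$

### 1.3 Results

We first prove contraction in a distance that compares the responses to one isolated point:
$$
d(f,f_0)=\sum_{l,k}\int_0^{2A}\big|\phi_k(\nu_k+h_{lk}(u))-\phi_k(\nu^0_k+h^0_{lk}(u))\big|\,du .
$$
The kernels vanish on $(A,2A]$, so that part of the integral compares the baselines.

**Theorem 1.** *Suppose each $\sqrt{\phi_k}$ is Lipschitz. Suppose also that the links are bounded or that $(L\|h^{0+}_{lk}\|_1)_{l,k}$ has spectral radius below 1. The law of $N$ on $[-A,0]$ is arbitrary. Then there is a constant $\kappa=\kappa(\phi,f_0,A)$ with the following property.*

*Let $\epsilon_T\to0$ and $n_T\to\infty$. Let $\Pi$, which may depend on $T$, satisfy (A0). Suppose that for some sets $\mathcal F_T$ and some $\zeta>0$,*
$$
\Pi(\mathcal F_T^c)=o(e^{-(c_1+\kappa)n_T}),\qquad \log\mathcal N(\zeta\epsilon_T,\mathcal F_T)=O(n_T). \tag{2}
$$
*Then, for $M$ large enough,*
$$
\mathbb E_0\,\Pi\big(f\notin\mathcal F_T\ \text{ or }\ d(f,f_0)>M\epsilon_T\mid N\big)\to0 .
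$$

To pass to $L_1$, let $D_k$ be the largest open interval containing $\nu_k^0$ on which $\phi_k$ is injective. Call the model *non-saturating* if, for some $C$,
$$
|x|\le C(1+\phi_k(x))\qquad\text{for all } k \text{ and } x\in D_k. \tag{G}
$$
This holds for the positive and shifted ReLU links. It fails for the sigmoid, softplus and clipped exponential, where $D_k$ is unbounded below.

**Theorem 2 (the theorem of [1]).** *Assume the hypotheses of §1.2. In case (i), assume also*

**(R)** *either $\epsilon_{T+1}=O(\epsilon_T)$, as holds for every nonincreasing rate, or (A1) holds with $\kappa$ in place of $10$.*

*(a) For every $H>0$ and for $M$ large enough,*
$$
\mathbb E_0\,\Pi\Big(\|\nu-\nu^0\|_1+\sum_{l,k}\big\|\min(|h_{lk}-h^0_{lk}|,H)\big\|_1>M\epsilon_T\ \Big|\ N\Big)\to0 .
$$

*(b) Suppose that (G) holds, or that the kernels in $\mathcal H_T$ are bounded by a constant independent of $T$. Then for $M$ large enough,*
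$$
\mathbb E_0\,\Pi\big(\|f-f_0\|_1>M\epsilon_T\mid N\big)\to0 .
$$
*In particular, (1) holds.*

The provisos (G) and (R) do not appear in [1]. They cannot be dropped, because the statement as printed is false.

**Proposition 3.** *(a) Let $(\phi,f_0)$ satisfy the model hypotheses but not (G). Then some fixed prior satisfies the prior hypotheses with $\epsilon_T=T^{-1/4}$, and (1) fails for every $M$.*

*(b) There are a model in case (i) satisfying (G), a fixed prior and a non-monotone rate for which all hypotheses of §1.2 hold and (1) fails for every $M$.*

Thus, under (R) in case (i), the printed theorem holds for a model $(\phi,f_0)$ if and only if (G) holds, and Theorem 2 proves it for every such model. The gap concerning (G) lies in the proof of Lemma A.4 of [1], which applies (I) outside $I_k(f_0,\eta)$.

### 1.4 Comparison and credit

The proof in [1] has four layers:

1. The regeneration theory of Costa et al. [3], with exponential moments of excursions obtained from clusters and an $M/G/\infty$ queue.
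2. Separate Kullback–Leibler estimates in cases (i) and (ii), followed by a Fuk–Nagaev inequality.
3. Tests on shells for a random distance.
4. A Bernstein argument under each alternative law, to return to $L_1$.

Later work [4, 5] builds on this proof, and we know of no simpler one for the nonlinear theorem.

Here layers 1 and 4 are replaced by a count of blocks under $\mathbb P_0$. Layers 2 and 3 are replaced by one algebraic identity and Markov's inequality. Cases (i) and (ii) are treated together. The complete proof occupies Sections 2–5; Section 6 contains only the counterexamples.

The argument also gives more. The factor $\sqrt{\log T}$ in case (ii) disappears, and the assumption on $\log\phi_k$ is not used. The condition $\log T=O(n_T)$ suffices. Arbitrary initial conditions are allowed, as anticipated in Remark 3.4 of [1].

Several ideas are borrowed. Configurations with a single point, and the sign of a difference of intensities, are used in [1, 2]. For linear processes, [6] bounds the empirical distance by counting empty and single-point windows. That argument decouples the windows through the cluster representation and loses a logarithm. Identity (3) below is Yor's product formula for stochastic exponentials. The paired multipliers $w$ and $1/w$ are in the spirit of the robust tests of Le Cam and Birgé. Negative moments of likelihood ratios are used for Bayesian denominators in [7]. The drift argument is of Foster–Lyapunov type.

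## 2. Tools

We use three textbook facts, valid for general point processes with an intensity. See [8, Chapters II, III and VI] and [9, §§7.2–7.3].

**(F1)** For locally bounded predictable $a$, the integral of $a$ against $dN-\lambda^0dt$ is a local martingale. Its second moment at time $T$ equals $\mathbb E_0\int a^2\lambda^0dt$ when this is finite. The same holds conditionally on $\mathcal G_0$.

**(F2)** Given $\mathcal G_t$, the event that $(t,t']$ contains exactly one point, of type $l$ and at position $s$, has density in $s$
$$
\lambda_s^{0,l}\exp\Big(-\sum_k\int_t^{t'}\lambda^{0,k}_u\,du\Big).
$$
The intensities are evaluated along the path with that single point.

**(F3)** For positive predictable $a$ with bounded paths on $[0,T]$,
$$
\mathcal E(a):=\exp\Big\{\int\log a\,dN-\int(a-1)\lambda^0dt\Big\}
\qquad\text{satisfies}\qquad \mathbb E_0\,\mathcal E(a)\le1 .
$$
Indeed, it is the value at $T$ of a nonnegative local martingale starting at 1.

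Put $\rho_f=\lambda^f/\lambda^0$, so that $R_T(f)=\mathcal E(\rho_f)$. Directly from the definition,
$$
\mathcal E(a)\,\mathcal E(b)=\mathcal E(ab)\exp\int(a-1)(b-1)\lambda^0dt. \tag{3}
$$
Taking $b=1/a$ gives
$$
\frac1{\mathcal E(a)}=\mathcal E(1/a)\exp\int\frac{(a-1)^2}{a}\lambda^0dt. \tag{4}
$$
Applying (3) to $(\rho_f,w)$ and (4) to $w$ gives
$$
R_T(f)=\mathcal E(w\rho_f)\,\mathcal E(1/w)\,
\exp\Big\{\int(w-1)(\lambda^f-\lambda^0)\,dt+\int\frac{(w-1)^2}{w}\lambda^0dt\Big\}. \tag{5}
$$

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $T$, $M$ or the variable parameter $f$.

## 3. One good event

Write $N(E)$ for the total number of points in $E$, and let $X_t=N[t-A,t)$. Put $t_j=3Aj$ and consider the $m=\lfloor T/(3A)\rfloor$ blocks $(t_j,t_{j+1}]$, $0\le j<m$. An *$l$-block* is a block containing exactly one point, which has type $l$ and lies in the middle third.

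**Lemma 4.** *Under the model assumptions of Theorem 1, there are $C_*\ge1$ and $c_*>0$, depending only on $(\phi,f_0,A)$, such that the following event $\Omega_T$ has probability tending to one:*

*(a) each of $\int_0^T(1+X_t)^2dt$, $\int\lambda^0dt$ and $N[-A,T]$ is at most $C_*T$;*

*(b) for every $l$, the number of $l$-blocks is at least $c_*T$.*

*Proof.* (a) If the links are bounded, put $\alpha_k=\sup\phi_k$ and $g_{lk}=0$. Otherwise put $\alpha_k=\phi_k(\nu^0_k)$ and $g_{lk}=Lh^{0+}_{lk}$. In both cases
$$
\lambda^{0,k}_t\le\alpha_k+\sum_l\int_{[t-A,t)}g_{lk}(t-s)\,dN^l_s\le C(1+X_t), \tag{6}
$$
and $S=(\|g_{lk}\|_1)_{l,k}$ has spectral radius below 1. Let $v=2A\sum_{i\ge0}S^i\mathbf 1$, so that $v=2A\mathbf 1+Sv$. For $u,t\ge0$ define
$$
G_l(u)=\int_{\min(u,2A)}^{2A}\Big(1+\sum_kg_{lk}(r)v_k\Big)dr,
\qquad
V_t=\sum_l\int_{[-A,t]}G_l(t-s)\,dN^l_s .
$$
Since $G_l\ge A$ on $[0,A]$, we have $V_t\ge AX_t$. Since $G_l(0)=v_l$, the process $V$ jumps by $v_l$ at each point of type $l$. Between jumps it is absolutely continuous.

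With $\gamma=1/\max_l v_l$, at least $\gamma V_t$ points contribute to $V_t$. Differentiating and using (6), we get for almost every $t$
$$
V'_t+\sum_kv_k\lambda^{0,k}_t\le\sum_kv_k\alpha_k-\gamma V_t .
$$

For $p\in\{2,3\}$, put $\Delta^k_t=(V_{t-}+v_k)^p-V_{t-}^p$, and let $Z^{(p)}$ be the integral of $\Delta$ against $dN-\lambda^0dt$. Then $V^p-Z^{(p)}$ is absolutely continuous, with derivative
$$
pV^{p-1}V'+\sum_k\Delta^k\lambda^{0,k}
\le-p\gamma V^p+C(1+V)^{p-1}\le C-\gamma V^p .
$$
Since $V\ge0$, integration gives
$$
\gamma\int_0^tV_s^p\,ds\le V_0^p+Ct+Z^{(p)}_t. \tag{7}
$$

For $p=3$, localization and monotone convergence give $\mathbb E_0[\int_0^TV_t^3dt\mid\mathcal G_0]\le C(V_0^3+T)$. For $p=2$ we have $(\Delta^k)^2\lambda^{0,k}\le C(1+V)^3$, so (F1) gives
$$
\mathbb E_0\big[(Z_T^{(2)})^2\mid\mathcal G_0\big]\le C(V_0^3+T).
$$
Hence $Z_T^{(2)}=O_P(\sqrt T)$, and (7) with $p=2$ gives the first bound in (a). The second follows from (6). The third follows from
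$$
N[-A,T]\le N[-A,0]+A^{-1}\int_0^{T+A}X_t\,dt .
$$

(b) Fix $l$. Let $Y_j$ indicate that block $j$ is an $l$-block, and put $p_j=\mathbb E_0[Y_j\mid\mathcal G_{t_j}]$ and $x_j=N(t_j-A,t_j]$. Along a path with $Y_j=1$, we have $X_t\le x_j+1$ throughout the block. The type-$l$ intensity at its single point is $\phi_l(\nu_l^0)$. By (F2) and (6),
$$
p_j\ge A\,\phi_l(\nu_l^0)\,e^{-C(2+x_j)}=c\,e^{-Cx_j}.
$$
When (a) holds, $\sum_jx_j\le C_*T$. Jensen's inequality then gives, for large $T$,
$$
\sum_jp_j\ge c\,m\,e^{-CC_*T/m}\ge2c_*T
$$
with a constant $c_*>0$. The variables $Y_j-p_j$ are orthogonal and bounded by 1, so their sum is $O_P(\sqrt T)$. This proves (b). ∎

On $\Omega_T$, the following bounds hold simultaneously for all parameters $f,f'$:
$$
\int|\lambda^f-\lambda^{f'}|\,dt\le LC_*T\,\|f-f'\|_1,
\qquad
\int|\lambda^f-\lambda^0|\,dt\ge c_*T\,d(f,f_0). \tag{8}
$$
The first follows from the Lipschitz property, Fubini's theorem and $N[-A,T]\le C_*T$.

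For the second, take an $l$-block with its point at $s$. During its last two thirds, the memory window contains no other point. So $\lambda_t^{f,k}$ equals $\phi_k(\nu_k+h_{lk}(t-s))$ on $(s,s+A]$, and equals $\phi_k(\nu_k)$ for the remaining time, which has length $A$. These two thirds therefore contribute exactly the terms of $d(f,f_0)$ with first index $l$. Summing over blocks gives the bound.

## 4. Proof of Theorem 1

Write $\epsilon=\epsilon_T$ and $n=n_T$, and take $T$ so large that $\epsilon\le1/2$. The pathwise inequalities below hold on $\Omega_T$. The variables $U_1,U_2,U_3$ are defined on the whole probability space.

**The denominator.** Let $L_1$ be a Lipschitz constant of all the $\sqrt{\phi_k}$. For $f\in B_T$ we have $\lambda^f\ge\lambda^0$. So, in each coordinate,
$$
\frac{(\rho_f-1)^2}{\rho_f}\lambda^0=\frac{(\lambda^f-\lambda^0)^2}{\lambda^f}
\le4\big(\sqrt{\lambda^f}-\sqrt{\lambda^0}\big)^2\le4L_1^2\epsilon^2(1+X_t)^2 .
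$$
Set $\kappa=4KL_1^2C_*$. By (4) and Lemma 4(a), $1/R_T(f)\le e^{\kappa n}\mathcal E(1/\rho_f)$. Jensen's inequality for the prior conditioned on $B_T$, together with (A0), gives
$$
\Big(\int R_T\,d\Pi\Big)^{-1}\le e^{(c_1+\kappa)n}\,U_1,
\qquad
U_1=\frac1{\Pi(B_T)}\int_{B_T}\mathcal E(1/\rho_f)\,d\Pi(f). \tag{9}
$$

**The numerator.** Choose a $2\zeta\epsilon$-net $f_1,\dots,f_J$ in $\mathcal F_T$ with $J\le e^{Cn}$. For $f\in\mathcal F_T$, let $j(f)$ be the first index with $\|f-f_j\|_1\le2\zeta\epsilon$. Define the predictable processes
$$
\sigma_j=\operatorname{sign}(\lambda^{f_j}-\lambda^0),\qquad w_j=1-\epsilon\sigma_j .
$$
Then
$$
\sigma_j(\lambda^f-\lambda^0)\ge|\lambda^f-\lambda^0|-2|\lambda^f-\lambda^{f_j}|,
\qquad \frac{(w_j-1)^2}{w_j}\le2\epsilon^2 .
$$
Let $E_T=\{f\in\mathcal F_T:d(f,f_0)>M\epsilon\}$. For $f\in E_T$, apply (5) with $w=w_{j(f)}$. By (8) and Lemma 4(a), the exponent in (5) is at most
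$$
-c_*Mn+4LC_*\zeta n+2C_*n .
$$
Bounding $\mathcal E(1/w_{j(f)})$ by $\sum_j\mathcal E(1/w_j)$ and integrating, we obtain
$$
\int_{E_T}R_T\,d\Pi\le e^{-(c_*M-C)n}\,U_2U_3, \tag{10}
$$
where
$$
U_2=\int_{\mathcal F_T}\mathcal E(w_{j(f)}\rho_f)\,d\Pi(f),
\qquad
U_3=\frac1J\sum_{j=1}^J\mathcal E(1/w_j).
$$

**Conclusion.** By (9) and (10), on $\Omega_T$,
$$
\Pi(\mathcal F_T^c\cup E_T\mid N)\le
U_1\,e^{(c_1+\kappa)n}\Big(\int_{\mathcal F_T^c}R_T\,d\Pi+e^{-(c_*M-C)n}\,U_2U_3\Big).
$$
By (F3) and Tonelli's theorem, each $U_i$ has mean at most 1 and is therefore $O_P(1)$. Likewise, $\int_{\mathcal F_T^c}R_T\,d\Pi$ has mean at most $\Pi(\mathcal F_T^c)=o(e^{-(c_1+\kappa)n})$. So the right side tends to zero in probability once $c_*M>C+c_1+\kappa$. Since $\mathbb P_0(\Omega_T)\to1$ and posterior probabilities are at most 1, the theorem follows. ∎

## 5. Proof of Theorem 2

**Checking the hypotheses of Theorem 1.** In case (i), $\sqrt{\phi_k}$ is Lipschitz because $\phi_k$ is Lipschitz and bounded away from zero. In case (ii) this is assumed. The spectral radius is at most the spectral norm. Put
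$$
\mathcal F_T=\{f\in\mathcal F:\ h\in\mathcal H_T,\ \max_k\nu_k\le e^{c_2n_T}\}.
$$
Use a grid of mesh $\epsilon_T$ for $\nu$. Since $\log(1/\epsilon_T)=O(\log T)=O(n_T)$, (A2) gives the entropy bound in (2). The mass bound in (2) follows from (A1) in case (ii), because $\kappa_T\to\infty$. It also holds under the second alternative of (R).

There remains case (i) with $\epsilon_{T+1}=O(\epsilon_T)$. Here we use the sieve of a later time. Let $T'$ be the first of $T+1,T+2,\dots$ with $n_{T'}\ge(1+\kappa)n_T$. Then $n_{T'}=O(n_{T'-1})=O(n_T)$, and hence $\epsilon_{T'}=O(\epsilon_T)$. So $\mathcal F_{T'}$ satisfies the entropy bound in (2) at time $T$, with a larger $\zeta$. It also satisfies the mass bound, because $(c_1+10)n_{T'}\ge(c_1+\kappa)n_T$.

By Theorem 1, it now suffices to bound the stated losses by $O(\epsilon_T)$, uniformly over $f$ in the sieve with $d(f,f_0)\le M\epsilon_T$.

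**(a)** Let $y$ be any value of $\nu^0_k+h^0_{lk}$. By (I) and monotonicity,
$$
\min(|x-y|,\eta)\le L'|\phi_k(x)-\phi_k(y)|\qquad\text{for all }x\in\mathbb R. \tag{11}
$$
Consequently
$$
\int_0^{2A}\min\big(|\nu_k-\nu_k^0+h_{lk}(u)-h^0_{lk}(u)|,\eta\big)\,du=O(\epsilon_T).
$$
The part over $(A,2A]$ gives $|\nu_k-\nu^0_k|=O(\epsilon_T)$. The triangle inequality then gives $\|\min(|h_{lk}-h^0_{lk}|,\eta)\|_1=O(\epsilon_T)$. Replacing $\eta$ by $H$ costs at most a factor $\max(1,H/\eta)$.

**(b)** If the sieve kernels are uniformly bounded, the truncation in (a) has no effect on the sieve for large $H$.

Now assume (G). For large $T$ we have $\nu_k\in D_k$. Since $f\in\mathcal F$, the link $\phi_k$ is strictly increasing on an open interval containing $\nu_k$ and all values of $\nu_k+h_{lk}$. This interval meets $D_k$, so by maximality it lies in $D_k$.

For $x\in D_k$ and $y$ as above, (G) gives $|x-y|\le C(1+|\phi_k(x)-\phi_k(y)|)$. If $|x-y|>\eta$, then (11) bounds the term 1 by $(L'/\eta)|\phi_k(x)-\phi_k(y)|$. If $|x-y|\le\eta$, then (11) applies directly. In both cases
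$$
|x-y|\le C|\phi_k(x)-\phi_k(y)| .
$$
The argument for (a) therefore works without truncation. ∎

*Remark.* For saturating links, boundedness can be automatic. Suppose (I) holds and the kernels in the sieve of Theorem 1 are piecewise polynomials of bounded degree. Suppose the pieces have length at least $\ell_T$, with $\ell_T/\epsilon_T\to\infty$. The truncated bound forces $|h_{lk}|\le\|h_{lk}^0\|_\infty+1$ on at least half of every piece. By Remez's inequality, a polynomial bounded on half of an interval is bounded on all of it, up to a factor depending only on the degree. So full $L_1$ contraction holds for such sieves too.

## 6. The provisos are necessary

### Proof of Proposition 3(a)

We hide $L_1$ mass in narrow spikes. Since (G) fails, there are $k$ and $x_i\in D_k$ with $(1+\phi_k(x_i))/|x_i|\to0$. Fix a small $c>0$ and put $\delta_i=c/|x_i|$. Obtain $\tilde f_i$ from $f_0$ by replacing $h^0_{1k}$ on $[0,\delta_i]$ with the constant $x_i-\nu_k^0$.

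Then $\|\tilde f_i-f_0\|_1\to c$. Also $\tilde f_i\in\mathcal F$ for large $i$. Indeed, stability persists when $c$ is small, and the open interval $D_k$ contains both $x_i$ and $I_k(f_0,\eta)$.

Fix a path and a horizon $T_*$. Once $\delta_i$ is smaller than every gap between points in $[-A,T_*]$, the intensities of $\tilde f_i$ and $f_0$ agree at every point of $N$ in $(0,T_*]$. They differ only on a set of measure $O(\delta_i)$, where both are $O(1+\phi_k(x_i))$. Hence
$$
\sup_{T\le T_*}|\log R_T(\tilde f_i)|\to0\qquad\text{almost surely.}
$$
Passing to a subsequence, we may assume that for all $i\ge1$,
$$
\tilde f_i\in\mathcal F,\qquad \|\tilde f_i-f_0\|_1\ge \frac c2,\qquad
\mathbb P_0\Big(\inf_{T\le2^{8i}}R_T(\tilde f_i)<\frac12\Big)\le\frac1i .
$$

Let $\Pi_0$ be the law of $(\nu^0+u\mathbf 1,h^0)$ with $u$ uniform on $[0,\eta/2]$, and set
$$
\Pi=\tfrac12\Pi_0+\sum_{i\ge1}2^{-i-1}\delta_{\tilde f_i}.
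$$
Take $\epsilon_T=T^{-1/4}$, and let $\mathcal H_T$ consist of the kernels of $f_0$ and of the $\tilde f_i$ with $i\le T$. For large $T$,
$$
\Pi(B_T)\ge\epsilon_T/\eta,\qquad \Pi(h\notin\mathcal H_T)\le2^{-T},\qquad |\mathcal H_T|\le T+1 .
$$
Since $\nu$ is bounded under $\Pi$, all prior hypotheses hold.

The ball $\{\|f-f_0\|_1\le M\sqrt{\kappa_T}\epsilon_T\}$ has prior mass $O(T^{-1/4}\sqrt{\log T})$. By (F3), the integral of $R_T$ over it is $O_P(T^{-1/4}\sqrt{\log T})$. On the other hand, the single atom with $i=\lceil\frac18\log_2T\rceil$ gives $\int R_T\,d\Pi\ge T^{-1/8}/8$ with probability tending to one. So the posterior mass of the ball tends to zero. ∎

### Proof of Proposition 3(b)

Take $K=A=1$, $\phi(x)=\max(Lx,1/2)$, $\nu^0=1/L$ and $h^0=\mathbf 1_{[0,1]}/(4L)$. The model hypotheses, case (i) and (G) all hold. The true intensity is $1+X_t/4$, so $\mathbb P_0$ does not depend on $L$.

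Let $f^{(u)}=(\nu^0+u,h^0)$, whose intensity is $\lambda^0+Lu$. Apply (5) with $w=1-u$, together with Lemma 4(a). For $L$ fixed large enough, this gives
$$
R_T(f^{(u)})=O_P(e^{-12Tu^2})\qquad\text{for any deterministic }u=u(T)\in(0,1/2]. \tag{12}
$$

Let $\xi$ take independent fair signs on $r$ equal subintervals of $[0,1]$, and let $\mu_{m,r}$ be the law of $(\nu^0,(1+\xi/m)h^0)$. These parameters lie in $\mathcal F$, at distance $1/(4Lm)$ from $f_0$. For fixed $m$, $T$ and path,
$$
\liminf_{r\to\infty}\int R_T\,d\mu_{m,r}\ge1. \tag{13}
$$
To see this, note that the product of the intensities at the points of $N$ is a polynomial in the signs with nonnegative coefficients. Its mean is therefore at least its value at $\xi=0$, and it is bounded uniformly in $r$. Meanwhile $\int(\lambda^f-\lambda^0)dt$ is bounded, is centred under $\mu_{m,r}$, and has variance $O(1/r)$. These facts give (13).

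Choose $q_m$ and $r_m$ inductively. Start with $q_1=4$, and for $m\ge2$ require
$$
q_m\ge14\,m\,q_{m-1},\qquad e^{q_m}\ge1+\sum_{j<m}2^{r_j}.
$$
Put $T_m=q_m^2$ and $u_m=q_m^{-1/2}$, so that $T_mu_m^2=q_m$. By (13), choose $r_m$ so that $\mu_m=\mu_{m,r_m}$ satisfies $\mathbb P_0(\int R_{T_m}d\mu_m<1/2)\le1/m$. Let $\Pi$ be
$$
\sum_{m\ge1}\big(e^{-q_m}\delta_{f^{(u_m)}}+e^{-12q_m}\mu_m\big),
$$
with the remaining mass placed at $f^{(1)}$.

At $T=T_m$, take $\epsilon_T=u_m$, and let $\mathcal H_T$ consist of $h^0$ and the kernels charged by $\mu_1,\dots,\mu_{m-1}$. Then (A0)–(A2) hold with $c_1=\zeta_0=x_0=1$, since
$$
\Pi(h\notin\mathcal H_T)\le2e^{-12q_m}=o(e^{-11q_m}).
$$
At all other times, let $\mathcal H_T$ be the set of all kernels charged by $\Pi$. This set is totally bounded, and $\Pi$ charges every neighbourhood of the form in (A0). So the hypotheses also hold at these times if $\epsilon_T\to0$ slowly enough.

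Finally, $u_m=o(u_{m-1})$ and $u_m=o(1/m)$. For large $m$, the ball of radius $M\sqrt{10}\,u_m$ about $f_0$ therefore contains no atoms other than $f^{(u_m)}$ and those of index greater than $m$. The latter have total mass $O(e^{-13q_m})$. By (12) and (F3), the integral of $R_{T_m}$ over the ball is $O_P(e^{-13q_m})$. The denominator is at least $e^{-12q_m}/2$ with probability tending to one. So the posterior mass of the ball tends to zero along $T_m$, and (1) fails. ∎
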